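\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bP{\mathbb P}\def\bi{\mathbf i}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fp{\mathfrak p}
\def\fr{\mathfrak r}\def\fs{\mathfrak s}
\def\cO{\mathcal O}\def\Ocl{\mathcal O_{\mathrm{cl}}}
\def\prim{\mathrm{prim}}\def\Gr{\mathrm{Gr}}\def\ad{\mathrm{ad}}
\def\Aut{\mathrm{Aut}}\def\End{\mathrm{End}}
\def\rank{\operatorname{rank}}\def\codim{\operatorname{codim}}

\begin{document}
\title[Extremal degenerations and the Killing form]{Extremal degenerations of Hodge structure and the sign of the Killing form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
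\tableofcontents

\section{Introduction}

\emph{Which limits of a polarized Hodge structure are the mildest, and which are the most singular?} Green, Griffiths and Robles \cite{GGR} made this question precise in terms of orbits of a real group. Let $D=G_\bR/R$ be a Mumford--Tate domain of weight $n$ Hodge structures on $V$, with $G_\bR$ semisimple and with compact dual $\check D$. A one--parameter degeneration determines a nilpotent orbit $e^{zN}F$, $N\ne0$, and with it a limiting mixed Hodge structure and a \emph{reduced limit}
\begin{equation}\label{E:lim}
  F_\infty \ = \ \lim_{\mathrm{Im}\,z\to\infty}e^{zN}F \ \in \ \partial D ,
\end{equation}
\cite{GGK2,KP}. The orbit $\cO=G_\bR\cdot F_\infty$ measures how singular the degeneration is. At one extreme $\cO$ has real codimension one in $\check D$, and the degeneration is called \emph{minimal}. At the other, $\cO$ is the closed orbit $\Ocl$, which is unique by \cite[Theorem 3.3]{Wolf}.

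The central result of \cite{GGR} restricts the limiting mixed Hodge structures with $\cO=\Ocl$. We give a short proof of it, based on one inequality for the Killing form, and obtain the converse as well. We also prove the other three theorems in the introduction of \cite{GGR}. No Cartan subalgebra or root system appears. We do not assume that the mixed Hodge structure is $\bR$--split, or that the infinitesimal period relation is bracket--generating.

The statements are simplest in terms of $N$--strings. The Deligne splitting $V_\bC=\oplus I^{p,q}$ decomposes into strings
\[
  u,\ Nu,\ \ldots,\ N^ku ,\qquad u\in I^{a,b},\quad k=a+b-n,\quad N^{k+1}u=0 .
\]
We say that this string has \emph{type $(k,d)$}, where $d=a-b$. Thus it has length $k+1$ and lies on the line $p-q=d$. The mixed Hodge structure is \emph{Hodge--Tate} if all its strings have $d=0$. The same terms apply, with $n=0$, to the splitting $\fg_\bC=\oplus I^{p,q}_\fg$ of the Lie algebra.

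\subsection{Minimal degenerations}

\begin{theorem}\label{T:min}
Let $D$ be a period domain. A minimal degeneration has $\rank N\le2$. Hence either $N^2=0$ and $\rank N\in\{1,2\}$, or $N^2\ne0$, $N^3=0$ and $\rank N=2$. More precisely, a degeneration is minimal if and only if the strings of $V$ with $k>0$ are
\begin{enumerate}
\item[(I)] one of type $(1,0)$, or two of types $(1,d)$ and $(1,-d)$ with $d\neq0$; or
\item[(II)] one of type $(2,0)$, where $n=2m$ and $h^{m,m}=1$.
\end{enumerate}
\end{theorem}

\noindent The rank statement is \cite[Theorem 1.7]{GGR}. The list sharpens the one in \cite[Theorem 4.1]{GGR}, where $h^{m,m}$ is shown to be odd in case (II). The theorem is proved in Section \ref{S:min}.

\subsection{Maximal degenerations}

The main theorem holds for every Mumford--Tate domain.

\begin{theorem}\label{T:main}
The reduced limit lies in the closed orbit if and only if the type $(k,d)$ of every string of $\fg$ satisfies the two conditions:
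\begin{enumerate}
\item[(A)] if $|d|\ge3$, then $k=0$;
\item[(B)] if $|d|\ge2$, then $k+d\equiv0$ mod $4$.
\end{enumerate}
\end{theorem}

\noindent The ``only if'' half gives \cite[Theorems 1.11 and 5.1]{GGR} (see also Remark \ref{R:ball}):

\begin{corollary}\label{C:main}
If $F_\infty\in\Ocl$, then
\begin{enumerate}
\item[(a)] $I_\fg^{p,-q}=0$ whenever $p,q>0$ and $p\ne q$;
\item[(b)] $I_\fg^{p,-p}=0$ whenever $p\ge3$ is odd;
\item[(c)] $I_\fg^{p,q}=0$ whenever $p+q\ne0$ and $|p-q|>2$;
\item[(d)] every string of $\fg$ with $|d|=2$ has length $\equiv3$ mod $4$.
\end{enumerate}
\end{corollary}

The next theorem contains \cite[Theorem 1.10 and Propositions 1.9 and 1.15]{GGR}.

\begin{theorem}\label{T:HT}
The following are equivalent, and imply that $\cO=\Ocl$.
\begin{enumerate}
\item[(a)] The orbit $\cO$ is totally real.
\item[(b)] $\dim_\bR\cO=\dim_\bC\check D$.
\item[(c)] The stabilizer $P\subset G_\bC$ of $F_\infty$ is defined over $\bR$,\footnote{This is what ``$\bR$--split'' means for $P$ in \cite[\S3.6]{GGR}.} and $\cO=G_\bR/P_\bR$.
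\item[(d)] The limiting mixed Hodge structure on $\fg$ is Hodge--Tate.
\item[(e)] The limiting mixed Hodge structure on $V$ is Hodge--Tate.
\end{enumerate}
\end{theorem}

For period domains the remaining case can be read off from $V$. The ``only if'' half of the following is \cite[Theorem 1.12]{GGR}.

\begin{theorem}\label{T:PD}
Let $D$ be a period domain, and suppose that the limiting mixed Hodge structure on $V$ is not Hodge--Tate. Then $F_\infty\in\Ocl$ if and only if $n=2m$ is even and:
\begin{enumerate}
\item[(a)] for $k>0$, $\Gr^W_{n+k,\prim}$ is Hodge--Tate;
\item[(b)] for $k>0$, $\Gr^W_{n+k,\prim}$ vanishes unless $k\equiv2$ mod $4$;
\item[(c)] $\Gr^W_{n,\prim}$ is nonzero, and its Hodge types are exactly $(m+1,m-1)$ and $(m-1,m+1)$.
\end{enumerate}
\end{theorem}

These results are proved in Section \ref{S:max}. The idea is that an orbit is closed precisely when the Killing form is negative semidefinite on the orthogonal complement of its isotropy algebra (Lemma \ref{L:closed}). At $F_\infty$ that complement is the sum of the $I^{p,q}_\fg$ outside the quadrant $p,q\ge0$. A string violating (A) contributes a hyperbolic plane to it. A string satisfying (A) and violating (B) contributes a vector of the wrong sign.

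This step replaces the argument of \cite[\S\S3.2--3.5]{GGR}, the only earlier proof known to us. That argument selects a Matsuki point and a Cartan subalgebra stable under two involutions, and then counts roots to compare the dimensions of the orbits of $G_\bR$ and of a maximal compact subgroup. For period domains, a few explicit products in $\Lambda^2V$ or $\mathrm{Sym}^2V$ replace the normal forms of \cite[\S4.1]{GGR} and the four--step analysis of \cite[\S5.4]{GGR}.

Several ingredients come from earlier work. The Hodge--Riemann sign of the middle vector of a string is used as in \cite[\S5.1]{GGR}, and the plan of passing from $\fg$ back to $V$ is also from that paper. Lemma \ref{L:closed} is a root--free counterpart of the criterion in \cite[\S3.5]{GGR}. Its proof combines Wolf's use of the Iwasawa decomposition \cite[\S3]{Wolf} with the fixed point property of triangular groups \cite{Vin}, and we claim no novelty for it as a fact of Lie theory. The equivalence of (a)--(c) in Theorem \ref{T:HT} also goes back to \cite[\S3]{Wolf}. Lemma \ref{L:lim} and the codimension formula \eqref{E:codim} are known, cf.\ \cite{CKS,GGK2,KP}. We include proofs of all these facts. The later classifications of horizontal $\mathrm{SL}(2)$'s \cite{Rob,KPR} are not used.

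\subsection{Notation}
\begin{itemize}
\item $B$ is the Killing form of $\fg$, and $\perp$ always refers to $B$.
\item $H(\xi,\eta)=-B(\xi,\bar\eta)$ is the associated Hermitian form on $\fg_\bC$.
\item $\fp_x\subset\fg_\bC$ and $\fr_x=\fp_x\cap\fg_\bR$ are the isotropy algebras of $x\in\check D$. We omit the subscript when $x=F_\infty$.
\item For $\xi\in\fg_\bC$ we write $N\xi$ for $[N,\xi]$.
\item Statement numbers in \cite{GGR} refer to the arXiv version.
\end{itemize}

\section{Reduced limit period mappings}

\subsection{Limiting mixed Hodge structures}

Fix a $Q$--polarized Hodge structure $F_o$ of weight $n$ on a real vector space $V$. Let $G_\bR\subset\Aut(V,Q)$ be a connected semisimple group containing the circle that defines $F_o$. Then $D=G_\bR\cdot F_o$, and $\check D=G_\bC\cdot F_o$ is a flag variety. Each point of $D$ induces a weight zero Hodge structure on $\fg_\bR$, polarized by $-B$; see \cite{GGK1}. The domain is a \emph{period domain} if $G_\bR$ is the identity component of $\Aut(V,Q)$.

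A \emph{nilpotent orbit} consists of $F\in\check D$ and a nilpotent $N\in\fg_\bR$ such that $NF^p\subset F^{p-1}$, and $e^{zN}F\in D$ for $\mathrm{Im}\,z\gg0$. We assume $N\ne0$ throughout.\footnote{A lifted period mapping has the form $e^{zN}\Psi(e^{2\pi\bi z})$ with $\Psi$ holomorphic at $0$ \cite{Sch}. For bounded $\mathrm{Re}\,z$, the point $\Psi(e^{2\pi\bi z})$ tends to $F=\Psi(0)$ exponentially fast, while $e^{\pm zN}$ grow polynomially. So the period mapping has the same limit \eqref{E:lim} as its nilpotent orbit.} Let $W$ be the weight filtration of $N$, centered at $n$.

We use the following standard facts. By Schmid's theorem, $(W,F)$ is a mixed Hodge structure polarized by $N$ (\cite[Theorem 6.16]{Sch}, \cite[\S3]{CKS}). Its Deligne splitting \cite[Theorem 2.13]{CKS} is functorial, is compatible with tensor operations, and satisfies
\begin{gather}
  F^r=\bigoplus_{p\ge r}I^{p,q},\qquad W_\ell=\bigoplus_{p+q\le\ell}I^{p,q},\qquad NI^{p,q}\subset I^{p-1,q-1},\nonumber\\
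  \overline{I^{p,q}}\ \subset\ I^{q,p}\oplus\bigoplus_{r<q,\ s<p}I^{r,s}.\label{E:conj}
\end{gather}
The form $Q$ pairs $I^{p,q}$ perfectly with $I^{n-p,n-q}$, and trivially with the other summands. For $k=a+b-n\ge0$, set $I^{a,b}_\prim=I^{a,b}\cap\ker N^{k+1}$. Its nonzero elements are the \emph{primitive vectors of type $(k,d)$}, $d=a-b$. They satisfy the Hodge--Riemann inequality
\begin{equation}\label{E:HR}
  \bi^{\,d}\,Q(u,N^k\bar u)\ >\ 0 .
\end{equation}
Bases of the spaces $I^{a,b}_\prim$ generate strings whose union is a basis of $V_\bC$; we call it a \emph{string basis}. The types $(k,d)$ and $(k,-d)$ occur equally often, and
\begin{equation}\label{E:parity}
  k+d\ =\ 2a-n\ \equiv\ n \pmod 2 .
\end{equation}

The induced filtration on $\fg$ and $\ad\,N$ also form a nilpotent orbit. So all of this applies to $\fg$, with $n=0$ and $Q=-B$. By functoriality, $I^{p,q}_\fg$ consists of the elements of $\fg_\bC$ that act on $\oplus I^{r,s}$ with bidegree $(p,q)$.

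\subsection{The reduced limit}

\begin{lemma}\label{L:lim}
We have $F^r_\infty=\bigoplus_{q\le n-r}I^{p,q}$. Consequently
\begin{equation}\label{E:p}
  \fp=\bigoplus_{q\le0}I^{p,q}_\fg,\qquad
  \bar\fp=\bigoplus_{p\le0}I^{p,q}_\fg,\qquad
  \fr^\perp_\bC=\bigoplus_{\min(p,q)<0}I^{p,q}_\fg .
\end{equation}
\end{lemma}

\begin{proof}
We may work on the span of a single string, generated by $u\in I^{a,b}_\prim$. Identify it with the binary forms of degree $k$, so that $u=X^k$ and $N=Y\partial/\partial X$. Then $X^{k-i}Y^i\in I^{a-i,b-i}$. Put $c=b-n+r$. If $c<0$ or $c>k$, both sides of the first formula are the whole span or zero, respectively. Otherwise $F^r$ consists of the multiples of $X^c$. So $e^{zN}F^r$ consists of the multiples of $(X+zY)^c$, and tends to the multiples of $Y^c$. These are spanned by the monomials with $b-i\le n-r$.

The formula for $\fp$ follows, and \eqref{E:conj} gives the one for $\bar\fp$. Finally, $\fr_\bC=\fp\cap\bar\fp$ is the sum of the $I^{p,q}_\fg$ with $p,q\le0$, and $B$ pairs $I_\fg^{p,q}$ with $I_\fg^{-p,-q}$.
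\end{proof}

\subsection{Period domains}\label{S:prod}

Suppose that $D$ is a period domain. For $v,w\in V_\bC$ define $v\cdot w\in\fg_\bC$ by
\[
  (v\cdot w)(e)\ =\ Q(v,e)\,w-(-1)^nQ(w,e)\,v .
\]
This is the usual equivariant isomorphism onto $\fg_\bC$ from $\Lambda^2V_\bC$ ($n$ even) or $\mathrm{Sym}^2V_\bC$ ($n$ odd). In particular $N(v\cdot w)=Nv\cdot w+v\cdot Nw$, and
\begin{equation}\label{E:prod}
  I^{p,q}\cdot I^{r,s}\ \subset\ I_\fg^{p+r-n,\,q+s-n}.
\end{equation}

\section{$G_\bR$--orbit structure}

\subsection{Characterization of closed orbits}

We need the Iwasawa decomposition \cite[\S\S VI.3--4]{Kn} in the following form. There are subalgebras with $\fg_\bR=\fk\oplus\fs$ such that $\fk$ is the Lie algebra of a compact subgroup $K\subset G_\bR$; the form $B$ is negative definite on $\fk$ and positive definite on $\fk^\perp$; and $\ad\,\fs$ is upper triangular in some basis of $\fg_\bR$.

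\begin{lemma}\label{L:closed}
The orbit $G_\bR\cdot x\subset\check D$ is closed if and only if $B$ is negative semidefinite on $\fr_x^\perp$; equivalently, $H$ is positive semidefinite on $(\fr_x^\perp)_\bC$.
\end{lemma}

\begin{proof}
Suppose that $B\le0$ on $\fr_x^\perp$. Then $\fk^\perp\cap\fr_x^\perp=0$, that is, $\fk+\fr_x=\fg_\bR$. So the compact set $K\cdot x$ is open in the connected orbit $G_\bR\cdot x$, and hence is all of it.

Conversely, suppose that the orbit is closed. We first find in it a point fixed by $\fs$. The map $y\mapsto\fp_y$ embeds $\check D$ in the projectivization of an exterior power of $\fg_\bC$, on which each $\sigma\in\fs$ has real eigenvalues. There $e^{t\sigma}v$ is a finite sum of terms $e^{\lambda t}t^jv_{\lambda,j}$ with $\lambda$ real. Taking the dominant term, we see that $\lim_{t\to\infty}e^{t\sigma}y$ exists for every $y\in\check D$; the limit is necessarily fixed by $\sigma$. Being triangular, $\fs$ has a chain of ideals $\fs_j=\fs_{j-1}\oplus\bR\sigma_j$ running from $0$ to $\fs$. The points of the orbit fixed by $\fs_{j-1}$ form a closed set that is stable under $e^{t\sigma_j}$. If this set is nonempty, passing to the limit gives a point of it fixed by $\fs_j$. Induction yields the desired point.

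The condition in the lemma is $G_\bR$--invariant, so we may assume that $\fs\subset\fr_x$. Let $\xi\in\fr_x^\perp$, and write $\xi=\kappa+\sigma$ with $\kappa\in\fk$ and $\sigma\in\fs$. Since $B(\xi,\sigma)=0$ and $\ad\,\sigma$ has real eigenvalues,
\[
  B(\xi,\xi)\ =\ B(\kappa,\kappa)-\mathrm{tr}\big((\ad\,\sigma)^2\big)\ \le\ 0 .\qedhere
\]
\end{proof}

\subsection{Orbit dimensions}

We have $\dim_\bC\check D=\dim\fg-\dim\fp$ and $\dim_\bR\cO=\dim\fg-\dim(\fp\cap\bar\fp)$. With \eqref{E:p} and the duality given by $B$, this yields
\begin{equation}\label{E:codim}
  \codim_\bR\cO\ =\ \dim\fg_\bC/(\fp+\bar\fp)\ =\ \sum_{p,q<0}\dim I^{p,q}_\fg .
\end{equation}
The tangent space $T$ of $\cO$ is the image of $\fg_\bR$ in $\fg_\bC/\fp$, so $T+\bi T=\fg_\bC/\fp$. Hence the Cauchy--Riemann tangent space $T\cap\bi T$ has complex dimension
\begin{equation}\label{E:CR}
  \dim_\bR\cO-\dim_\bC\check D\ =\ \dim\fp/(\fp\cap\bar\fp).
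\end{equation}

\section{Minimal degenerations of polarized Hodge structures}\label{S:min}

\begin{proof}[Proof of Theorem \ref{T:min}]
Suppose that $\cO$ has codimension one. Since $0\ne N\in I_\fg^{-1,-1}$, formula \eqref{E:codim} forces $I_\fg^{-1,-1}=\bC N$. By \eqref{E:prod} this space is spanned by products. So $N=v\cdot w$ for some $v,w$, and $\rank N\le2$.

The rank of $N$ is the sum of the numbers $k$ over all strings of $V$. By the symmetry $d\mapsto-d$, rank one or two leaves three possibilities for the strings with $k>0$. It remains to compute \eqref{E:codim} in each. The nonzero products of unordered pairs from a string basis form a basis of $\fg_\bC$. We must count those in $I^{p,q}_\fg$ with $p,q<0$, that is, with $p+q+|p-q|\le-2$. Denote the generators of the strings with $k>0$ by $u$ and $u'$.

\emph{One string of type $(1,0)$.} Here $n$ is odd by \eqref{E:parity}. Only $Nu\cdot Nu$ counts, and the codimension is one.

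\emph{Two strings of types $(1,\pm d)$.} The product $Nu\cdot Nu'$ counts. The only other candidates are $Nu\cdot Nu$ and $Nu'\cdot Nu'$, for which $p+q=-2$ and $|p-q|=2|d|$. So the codimension is one if $d\ne0$. If $d=0$, then $n$ is odd, both squares are nonzero, and the codimension is three.

\emph{One string of type $(2,0)$.} Here $n=2m$ is even. The products that count are the $N^2u\cdot v$ with $v\in I^{m,m}$. Since $I^{m,q}=0$ for $q\ne m$, the codimension is $\dim I^{m,m}=h^{m,m}$.
\end{proof}

\begin{remark}
When the infinitesimal period relation is bracket--generating, every codimension--one orbit in $\partial D$ contains a reduced limit \cite[\S5]{KP}. In that case, as in \cite[\S4.1]{GGR}, the list accounts for all such orbits.
\end{remark}

\section{Maximal degenerations of polarized Hodge structures}\label{S:max}

\subsection{Polarizable closed orbits}

Let $u\in I^{a,b}_\fg$ be primitive of type $(k,d)$. Since $N$ is real and $B$ is invariant,
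\begin{equation}\label{E:H}
  H(N^iu,N^ju)\ =\ (-1)^iH(u,N^{i+j}u).
\end{equation}
This vanishes if $i+j>k$, and by \eqref{E:HR} it is nonzero if $i+j=k$. If $k$ is even, then so is $d$, and \eqref{E:HR} gives the sign of the middle vector:
\begin{equation}\label{E:sign}
  (-1)^{(k+d)/2}\,H(N^{k/2}u,N^{k/2}u)\ >\ 0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:closed}, we must show that $H\ge0$ on $\fr_\bC^\perp$ if and only if (A) and (B) hold.

Suppose that $H\ge0$ on $\fr_\bC^\perp$. Let $u\in I^{a,b}_\fg$ be primitive of type $(k,d)$ with $|d|\ge2$. By symmetry we may take $d\ge2$. Then \eqref{E:p} shows that
\[
  N^iu\in\fr_\bC^\perp\quad\hbox{for all}\quad i>b=(k-d)/2 .
\]
If $d\ge3$ and $k>0$, then $i=\max(0,b+1)$ satisfies $2i<k$. So $N^iu$ and $N^{k-i}u$ both lie in $\fr_\bC^\perp$. By \eqref{E:H}, the second is a null vector that pairs nontrivially with the first. This contradicts the Cauchy--Schwarz inequality, and proves (A). Thus $d=2$ or $k=0$, and in either case $k$ is even. Since $k/2>b$, the middle vector $N^{k/2}u$ lies in $\fr^\perp_\bC$. Now \eqref{E:sign} gives (B).

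Conversely, assume (A) and (B). The space $\fr_\bC^\perp$ is spanned by the vectors of a string basis that lie in some $I^{p,q}_\fg$ with $\min(p,q)<0$. For such a vector,
\[
  p+q\ =\ 2\min(p,q)+|d|\ \le\ |d|-2 .
\]
If $|d|\le1$, it lies in $W_{-1}$. If $|d|\ge2$, then $p+q\le0$ by the inequality and (A), so it lies in $W_{-1}$ or is the middle vector of its string. By (B), therefore,
\[
  \fr_\bC^\perp\ \subset\ W_{-1}\ \oplus\bigoplus_{k+d\,\equiv\,0\ (4)}N^{k/2}I^{a,b}_{\fg,\prim} .
\]
All the summands lie in $W_0$, and $H(W_0,W_{-1})=0$. The summands other than $W_{-1}$ belong to the Lefschetz--Hodge decomposition of $\Gr_0^W$, and so are mutually orthogonal. Each is positive definite by \eqref{E:sign}. Hence $H\ge0$ on $\fr_\bC^\perp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
A string of $\fg$ with $k=0$ lies on the line $p+q=0$. So (A) gives (c), and (a) is a special case of (c). A string meeting $I^{p,-p}_\fg$ with $p\ge3$ has $d=2p$. Then $k=0$ by (A), and $p$ is even by (B); this is (b). Part (d) is (B) for $|d|=2$.
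\end{proof}

\begin{remark}\label{R:ball}
The last sentence of \cite[Theorem 5.1]{GGR} adds that nonzero primitive subspaces of $\fg$ have even weight. By (B) this is true for the strings with $|d|\ge2$, and it must be read as a statement about those. Indeed, let $D\subset\bP^2$ be the ball, with $V=\fg_\bR=\mathfrak{su}(2,1)$. Its boundary sphere is the closed orbit. The degeneration given by $\mathfrak{su}(1,1)\subset\mathfrak{su}(2,1)$ has strings of types $(2,0)$, $(1,1)$, $(1,-1)$ and $(0,0)$.
\end{remark}

\subsection{The Hodge--Tate case}

\begin{proof}[Proof of Theorem \ref{T:HT}]
By \eqref{E:CR}, each of (a), (b) and (c) is equivalent to $\fp=\bar\fp$. By \eqref{E:p}, this equality follows from (d). If (d) fails, $\fg$ has a string with $d>0$. That string meets some $I^{p,q}_\fg$ with $p+q\in\{0,1\}$. Then $p>0\ge q$, so $\fp\ne\bar\fp$. Thus (a)--(d) are equivalent, and by Theorem \ref{T:main} they imply $\cO=\Ocl$.

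To compare (d) and (e), let $E$ act on $I^{p,q}$ by $p-q$. We claim that $E\in\fg_\bC$. For every $F'\in\check D$, some $L\in\fg_\bC$ preserves $F'$ and acts on $\Gr^r_{F'}$ by $r-n/2$. (For $F_o$, rescale the generator of the circle; then conjugate by $G_\bC$.) The bihomogeneous components of $L$ also lie in $\fg_\bC$. For $F'=F$, the part of $L$ of bidegree $(0,\ast)$ acts on $I^{p,q}$ by $p-n/2$. For $F'=F_\infty$, the part of bidegree $(\ast,0)$ acts by $n/2-q$, by Lemma \ref{L:lim}. The sum of these two operators is $E$, proving the claim. Now (d) says that $\ad\,E=0$, and (e) says that $E=0$. These are equivalent because $\fg$ is semisimple.
\end{proof}

\subsection{Non--Hodge--Tate degenerations in period domains}

Let $u,u'\in V_\bC$ be primitive, of types $(k,d)$ and $(k',d')$. By \eqref{E:prod} and the Leibniz rule:
\begin{enumerate}
\item[(i)] if $u\cdot u'\ne0$, then it is primitive of type $(k+k',d+d')$;
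\item[(ii)] if $n$ is even and $k>0$, then $u\cdot Nu$ is primitive of type $(2k-2,2d)$.
\end{enumerate}
For (ii), note that $N^{2k-1}(u\cdot Nu)$ is a multiple of $N^ku\cdot N^ku=0$.

\begin{proof}[Proof of Theorem \ref{T:PD}]
For a mixed Hodge structure that is not Hodge--Tate, conditions (a)--(c) say that every string of $V$ has type $(0,\pm2)$, or type $(k,0)$ with $k\equiv2$ mod $4$.

Suppose that $F_\infty\in\Ocl$. Let $u$ be any primitive vector of type $(k,d)$ with $d\ne0$; such vectors exist by hypothesis. If $n$ were odd, $u\cdot u$ would have type $(2k,2d)$, and $2k+2d\equiv2$ mod $4$ by \eqref{E:parity}. This violates (B), so $n$ is even. If $k$ were positive, $u\cdot Nu$ would have type $(2k-2,2d)$, which violates (B) in the same way. So $k=0$, and $d$ is even.

Next, for every primitive $u'$ of type $(k',0)$, the product $u\cdot u'$ is primitive of type $(k',d)$. Since $N\ne0$, and $N$ kills all the strings with $d\neq0$, some such $u'$ has $k'>0$. Hence $|d|=2$ by (A). Then (B) gives $k'\equiv2$ mod $4$ for every $u'$. So the strings of $V$ are as required.

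Conversely, suppose that $V_\bC=U\oplus U_+\oplus U_-$, where $U_\pm$ is spanned by strings of type $(0,\pm2)$, and $U$ by strings of types $(k,0)$ with $k\equiv2$ mod $4$. The strings of $\fg_\bC=\Lambda^2V_\bC$ with $d\ne0$ come from $U\otimes U_\pm$ and $\Lambda^2U_\pm$. Their types are $(k,\pm2)$ with $k\equiv2$ mod $4$, and $(0,\pm4)$. Both (A) and (B) hold, so $F_\infty\in\Ocl$.
\end{proof}

\end{document}
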